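\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\AC}{\mathrm{AC}_{\mathrm{loc}}}
\newcommand{\Cnull}{\mathrm{C}_0}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ran}{\operatorname{ran}}
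\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\allowdisplaybreaks

\begin{document}

\title[Port-Hamiltonian systems with rough Hamiltonians]{Generation and well-posedness for port-Hamiltonian systems\\ with rough Hamiltonians on the semi-axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D06; Secondary 35L50, 93C20, 34B20}
\keywords{$\Cnull$-semigroup, port-Hamiltonian system, well-posedness, Weyl function, Zygmund class}

\begin{abstract}
Jacob and Wegner gave a matrix test for the boundary conditions under which a port-Hamiltonian operator on the semi-axis generates a $\Cnull$-semigroup. Their theorem needs a smooth diagonalization and several global bounds. We prove the test under a Zygmund type condition at the endpoint, together with a condition at infinity that is also necessary. Elsewhere the Hamiltonian only needs a locally integrable inverse. The condition at the endpoint is sharp: for every modulus of continuity $\omega$ with $\omega(h)/h\to\infty$ we construct a Hamiltonian with this modulus for which none but the dissipative boundary conditions yield a generator. Without any regularity assumption we characterize well-posedness of the associated boundary control system and, for systems of two equations, generation. The positive results carry over to compact intervals. We apply them to vibrating strings with rough or degenerate coefficients.
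\end{abstract}

\maketitle

\section{Introduction}\label{SEC:INTRO}

Let $P_1\in\CC^{n\times n}$ be an invertible Hermitian matrix with $n_+\geq1$ positive and $n_-\geq1$ negative eigenvalues; for definite $P_1$ see Remark \ref{REM-MAIN}(iii). Let $\HH\colon[0,\infty)\to\CC^{n\times n}$ be measurable and almost everywhere positive definite, with $\HH^{-1}\in\Ls^1_{\mathrm{loc}}[0,\infty)$, and let $W_B\in\CC^{n_-\times n}$ have rank $n_-$. These are our standing assumptions. We study the port-Hamiltonian equation
\begin{equation}\label{PHS}
\frac{\partial x}{\partial t}=P_1\frac{\partial}{\partial\xi}(\HH x)+P_0\HH x,\qquad W_B(\HH x)(0,t)=0,\qquad \xi,\,t\geq0,
\end{equation}
in the space $\Ls^2_{\HH}(0,\infty)$ with norm $\|x\|^2=\int_0^\infty x^*\HH x\dd\xi$. The matrix $P_0$ will be added in Corollary \ref{COR-P0}, and until then $P_0=0$. The operator to be studied is thus
\begin{equation}\label{OP}
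\begin{aligned}
Ax&=P_1(\HH x)',\\
D(A)&=\bigl\{x\in\Ls^2_{\HH}(0,\infty)\:;\:\HH x\in\AC[0,\infty),\;P_1(\HH x)'\in\Ls^2_{\HH}(0,\infty),\;W_B(\HH x)(0)=0\bigr\}.
\end{aligned}
\end{equation}

\medskip

We call $W_B$ \emph{dissipative} if $v^*P_1v\geq0$ for all $v\in\ker W_B$. Such boundary conditions correspond to contraction semigroups and are well understood, see Jacob, Kaiser \cite{JK}, Waurick, Wegner \cite{WW} and Picard et al.~\cite{PTWW}. For all other boundary conditions the answer depends on $\HH$. Let $Z^{\pm}(\xi)$ be the spectral subspaces of $P_1\HH(\xi)$ for the positive and the negative eigenvalues. Jacob, Wegner \cite[Theorem 4.10]{JW} proved that $A$ is a generator if and only if
\begin{equation}\label{TEST}
W_B\HH(0)Z^-(0)=\CC^{n_-}.
\end{equation}
They assume that $P_1\HH=S^{-1}\Delta S$ with $\HH$, $S$, $\Delta$ continuously differentiable, that the diagonal matrix $\Delta$ is bounded, and that three multiplication operators built from $S$ and $S'$ act suitably between weighted $\Ls^2$-spaces. On compact intervals the test is due to Zwart et al.~\cite{ZGMV} and Jacob et al.~\cite{JMZ}, again for a $\mathrm{C}^1$-diagonalization. Engel, Kramar Fijav\v{z} \cite{EK} treat bounded velocity matrices with a Lipschitz continuous diagonalizing matrix. They also allow $\Ls^p$-spaces and non-local boundary conditions, which we do not consider.

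\medskip

In this article we determine what the test \eqref{TEST} really requires. At infinity we need only the following condition, which turns out to be necessary for generation.
\begin{equation}\tag{E}\label{E}
\text{The solutions $x\in\Ls^2_{\HH}(0,\infty)$ of $P_1(\HH x)'=x$ form a space of dimension at most $n_-$.}
\end{equation}
It holds if the largest eigenvalue $\lambda(\xi)$ of $P_1\HH(\xi)$ satisfies $\int_0^\infty\lambda^{-1}\dd\xi=\infty$. At zero the relevant quantity is
\begin{equation}\label{KAPPA}
\kappa(\HH)=\lim_{\delta\searrow0}\;\limsup_{h\searrow0}\frac1h\int_0^\delta|\Delta_h^2\HH|\dd\xi,\qquad \Delta_h^2\HH(\xi)=\HH(\xi+2h)-2\HH(\xi+h)+\HH(\xi).
\end{equation}
It vanishes if $\HH$ is, near zero, of bounded variation or in the Zygmund class. Our main result on generation, Theorem \ref{MAIN}, contains the following statement. If $\HH$ is continuous at zero with $\HH(0)>0$ and $\kappa(\HH)=0$, then $A$ is a generator if and only if \eqref{E} and \eqref{TEST} hold. No diagonalization is assumed and the eigenvalues may cross. The theorem also covers Hamiltonians without a limit at zero, and Hamiltonians of which only the subspaces $Z^\pm(\xi)$ have bounded variation near zero.

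Theorem \ref{SHARP} shows that this is sharp in two ways. Firstly, $\kappa(\HH)=0$ cannot be replaced by $\kappa(\HH)\leq\epsilon$ for any $\epsilon>0$. Secondly, for every modulus of continuity $\omega$ with $\omega(h)/h\to\infty$ there is a single Hamiltonian with this modulus, smooth on $(0,\infty)$, for which \emph{every} non-dissipative boundary condition fails to give a generator.

\medskip

The proofs use the Weyl function $G$ of the system and the set $\cG$ of its limit points for $\Re s\to\infty$. As in \cite{ZGMV,JW} we obtain generators from the feedback theorem of Weiss \cite{Weiss}. We apply it, however, to the given system and not to a diagonal one. This leads to a condition on $\cG$ which is an analogue of the uniform Kreiss--Lopatinskii condition \cite{Kreiss}, but without freezing the coefficients. A resolvent estimate gives the converse on the strict contractions in $\cG$. For $n=2$ this characterizes generation for all $\HH$, see Theorem \ref{GENERAL}.

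The main work is to compute $\cG$. Here we borrow ideas from the hyperbolic Cauchy problem. Smoothing the coefficients at a scale tied to the frequency goes back to Colombini et al.~\cite{CDS}. Correction terms for Zygmund coefficients were introduced by Tarama \cite{Tarama}, extended to systems with constant multiplicities by Colombini et al.~\cite{CDFM}, and applied to the observability of strings by Fanelli, Zuazua \cite{FZ}. We need no assumption on multiplicities because we only separate the positive from the negative eigenvalues. Our counterexamples use resonant oscillations accumulating at a point, as do those in \cite{CDS}, \cite{FZ} and Castro, Zuazua \cite{CZ}. We tune the oscillations so as to produce prescribed reflection matrices. In several space dimensions M\'etivier \cite{Met} showed, using variable multiplicities, that the frozen coefficient condition need not be sufficient. For the different question of exponential stability with measurable $\HH$ and dissipative boundary conditions see Kuettler, Waurick \cite{KW}.

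\medskip

In Section \ref{SEC:WP} we add the input $u=W_B(\HH x)(0)$ and the output $y=(\HH x)(0)$ and characterize well-posedness for all $n$ and all $\HH$. Under the assumptions of Theorem \ref{MAIN} it is equivalent to generation, which extends \cite[Theorem 5.2]{JW}. For merely continuous $\HH$ this equivalence fails. We also transfer the positive results to compact intervals. Section \ref{SEC:SHARP} contains the counterexamples and Section \ref{SEC:EX} treats networks and strings. One borderline case of the generation problem for $n\geq3$ is left open, see Remark \ref{REM-OPEN}.

\section{Preparation}\label{SEC:PREP}

In this section we normalize the equation, construct the Weyl function and provide a block diagonalization. Lemmas \ref{GREEN}--\ref{WEYL} are variants of standard facts on symmetric first order systems, cf.~Lesch, Malamud \cite{LM}. We prove them in the form needed later. By $|\cdot|$ we denote the Euclidean norm and the induced matrix norm.

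Choose $S_0$ with $S_0^*P_1S_0=J:=\diag(I_{n_+},-I_{n_-})$. The isometry $x\mapsto S_0^*x$ replaces $(P_1,\HH,W_B)$ by $(J,S_0^{-1}\HH(S_0^*)^{-1},W_BS_0)$. It replaces $P_1\HH$ by a similar matrix and changes $\kappa(\HH)$ at most by a constant factor. In all proofs we may and do assume that $P_1=J$. We write $v=(v_+,v_-)\in\CC^{n_+}\times\CC^{n_-}$ and accordingly $W_B=[Q\;\;K]$. We use $z=\HH x$ as the state and put $M=\HH^{-1}$. The state space becomes $X=\Ls^2_M(0,\infty)$, and $A$ is the restriction of
$$
\cA z=\HH Jz',\qquad D(\cA)=\bigl\{z\in X\cap\AC[0,\infty)\:;\:\HH Jz'\in X\bigr\}
$$
to those $z$ with $W_Bz(0)=0$. The restriction to those $z$ with $z_-(0)=0$ is called $A_0$. Note that $Mf$ is locally integrable for $f\in X$, since $|Mf|\leq|M|^{1/2}|M^{1/2}f|$.

For $G\in\CC^{n_+\times n_-}$ let $\gr G=\{(Gu,u)\:;\:u\in\CC^{n_-}\}$. We call $G$ a contraction if $|G|\leq1$ and a strict contraction if $|G|<1$. The graphs of contractions are exactly the $n_-$-dimensional subspaces on which $v^*Jv\leq0$, and strict contractions correspond to negative definite subspaces. Moreover, $W_B\gr G=\CC^{n_-}$ holds if and only if $K+QG$ is invertible.

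\begin{lem}\label{GREEN} The map $D(\cA)\to\CC^n$, $z\mapsto z(0)$, is surjective and continuous for the graph norm. For $z\in D(\cA)$ the limit $\beta(z)=\lim_{\xi\to\infty}z(\xi)^*Jz(\xi)$ exists and
\begin{equation}\label{EQ-GREEN}
2\Re\langle z,\cA z\rangle=\beta(z)+|z_-(0)|^2-|z_+(0)|^2.
\end{equation}
\end{lem}
\begin{proof} The matrix $M_1=\int_0^1M$ is positive definite. For $v\in\CC^n$ the function $z(\xi)=v-J\bigl(\int_0^{\min\{\xi,1\}}M\bigr)M_1^{-1}Jv$ vanishes on $[1,\infty)$, belongs to $D(\cA)$ and has $z(0)=v$. Let $c=\int_0^1|M|$ and $z\in D(\cA)$. From $z'=JM\cA z$ we get $|z-z(0)|\leq c^{1/2}\|\cA z\|$ on $[0,1]$, whence $|M_1^{1/2}z(0)|\leq\|z\|+c\|\cA z\|$. The last claim follows by integrating $(z^*Jz)'=2\Re(z^*M\cA z)$.
\end{proof}

From now on $\sigma$ denotes the real part of $s$.

\begin{lem}\label{INFTY} Condition \eqref{E} holds if and only if $\beta(z)\leq0$ for all $z\in D(\cA)$. In this case $A_0$ generates a contraction semigroup, and for $\sigma>0$, $f\in X$ and $u\in\CC^{n_-}$ the problem
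\begin{equation}\label{BVP}
(s-\cA)z=f,\qquad z_-(0)=u
\end{equation}
has exactly one solution $z\in D(\cA)$.
\end{lem}
\begin{proof} 1.~We show that \eqref{BVP} always has a solution with $\beta(z)\leq0$. On $[0,\ell]$ consider $Jz'=M(sz-f)$ with $z_-(0)=u$ and $z_+(\ell)=0$. Integrating $(z^*Jz)'$ shows that a solution, extended by zero, satisfies
\begin{equation}\label{APRIORI}
2\sigma\|z\|^2+|z_+(0)|^2\leq|u|^2+2\Re\langle z,f\rangle.
\end{equation}
So the homogeneous problem has only the trivial solution. As there are $n$ boundary conditions, a solution $z_\ell$ exists. By \eqref{APRIORI} both $\|z_\ell\|$ and $|z_\ell(0)|$ are bounded in $\ell$. Along a sequence $\ell\to\infty$ the initial values converge. Hence $z_\ell$ converges locally uniformly, and weakly in $X$, to a solution $z\in D(\cA)$ of \eqref{BVP}. This limit satisfies \eqref{APRIORI}, which by \eqref{EQ-GREEN} means $\beta(z)\leq0$.

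2.~Assume \eqref{E}. By Step 1 the map $\ker(1-\cA)\to\CC^{n_-}$, $z\mapsto z_-(0)$, is surjective, and thus injective. Every $z\in D(\cA)$ therefore equals the solution found in Step 1 for $s=1$, $f=z-\cA z$ and $u=z_-(0)$. Thus $\beta(z)\leq0$.

3.~Assume $\beta\leq0$. Then $A_0$ is dissipative by \eqref{EQ-GREEN}, so \eqref{BVP} has at most one solution. This implies \eqref{E}. By Step 1 the operator $1-A_0$ is surjective, and the Lumer--Phillips theorem applies.
\end{proof}

\begin{lem}\label{SPEED} Let $\lambda(\xi)$ be the largest eigenvalue of $P_1\HH(\xi)$. If $\int_0^\infty\lambda^{-1}\dd\xi=\infty$, then \eqref{E} holds.
\end{lem}
\begin{proof} Since $1/\lambda$ is an eigenvalue of $JM$, it is locally integrable. Since $\HH^{1/2}J\HH^{1/2}\leq\lambda$, we have $z^*Jz\leq\lambda\,z^*Mz$. If $\beta(z)>0$, then $z^*Mz\geq\beta(z)/(2\lambda)$ for large $\xi$, which contradicts $z\in X$.
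\end{proof}

Assume \eqref{E} and let $\sigma>0$. We write $\gamma(s)u$ for the solution of \eqref{BVP} with $f=0$ and define the \emph{Weyl function} by $G(s)u=(\gamma(s)u)_+(0)$. It is holomorphic because $\gamma(s)=\gamma(1)+(1-s)(s-A_0)^{-1}\gamma(1)$.

\begin{lem}\label{WEYL} Assume \eqref{E}, let $\sigma>0$ and put $\theta=2\int_0^1|\HH|^{-1}\dd\xi>0$.
\begin{itemize}
\item[(i)] For every $\xi\geq0$ the space $E_s(\xi)=\{(\gamma(s)u)(\xi)\:;\:u\in\CC^{n_-}\}$ is the graph of a contraction. We have $E_s(0)=\gr G(s)$, $|G(s)|<1$ and
$$
(1-e^{-\theta\sigma})\bigl(|u|^2-|G(s)u|^2\bigr)\leq2\sigma\|\gamma(s)u\|^2\leq|u|^2-|G(s)u|^2.
$$
\item[(ii)] For $a\in\CC^{n_+}$ there is $y\in D(\cA)$ with $\cA y=-\bar sy$, $y(0)=(a,G(s)^*a)$ and $2\sigma\|y\|^2\leq|a|^2$.
\end{itemize}
\end{lem}
\begin{proof} (i) Let $z=\gamma(s)u$ and $\varphi=-z^*Jz$. Then $\varphi'=-2\sigma z^*Mz\leq0$ and $\varphi(\infty)=-\beta(z)\geq0$. Hence $\varphi\geq0$. As $E_s(\xi)$ has dimension $n_-$, this gives the first claim. It also gives the upper estimate, and thus $|G(s)|<1$. Further $\varphi'\leq-2\sigma|\HH|^{-1}\varphi$, so $2\sigma\|z\|^2\geq\varphi(0)-\varphi(1)\geq(1-e^{-\theta\sigma})\varphi(0)$.

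(ii) Let $y$ solve $Jy'=-\bar sMy$ with the stated initial value. For $z=\gamma(s)u$ the function $y^*Jz$ is constant and vanishes at zero. If $E_s(\xi)=\gr G_\xi$, it follows that $y_-(\xi)=G_\xi^*y_+(\xi)$. Thus $y^*Jy\geq0$ everywhere. Integrating $(y^*Jy)'=-2\sigma y^*My$ gives the estimate, and in particular $y\in D(\cA)$.
\end{proof}

The central object of this article is the \emph{cluster set}
$$
\cG=\bigcap_{r>0}\overline{\{G(s)\:;\:\Re s>r\}}.
$$
It consists of contractions. As a decreasing intersection of non-empty compact connected sets it is non-empty, compact and connected. We emphasize that the imaginary part of $s$ is not restricted.

\begin{lem}\label{BLOCK} On the set of positive definite $H\in\CC^{n\times n}$ there are smooth functions $U=[U_+\;\;U_-]$, $D_\pm$ and $\Gamma$ such that $D_\pm\in\CC^{n_\pm\times n_\pm}$ are positive definite, $|\Gamma|<1$ and
$$
U^*JU=J,\qquad U^{-1}JH^{-1}U=D:=\diag(D_+,-D_-),\qquad\ran U_\pm=JZ^\pm_H,\qquad\ran U_-=\gr\Gamma.
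$$
Here $Z^\pm_H$ are the positive and the negative spectral subspace of $JH$. We have $JZ^\pm_H=HZ^\pm_H$.
\end{lem}
\begin{proof} The matrix $JH^{-1}$ is invertible and selfadjoint for the scalar product $v^*H^{-1}w$. Let $(e_j)$ be an eigenbasis which is orthonormal for this scalar product, with eigenvalues $b_j$. Then $e_i^*Je_j=\delta_{ij}/b_j$. So the spectral subspaces $E_\pm$ of $JH^{-1}$ are orthogonal for both $H^{-1}$ and $J$, and $\pm J$ is positive definite on $E_\pm$. In particular $\dim E_\pm=n_\pm$. From $JH(Je_j)=b_j^{-1}Je_j$ we get $E_\pm=JZ_H^\pm=HZ_H^\pm$.

The Riesz projections $p_\pm$ onto $E_\pm$ are smooth in $H$. Let $\iota_\pm\colon\CC^{n_\pm}\to\CC^n$ be the coordinate embeddings. Then $T_\pm=p_\pm\iota_\pm$ is injective, because $J$ has opposite signs on $\ran\iota_\pm$ and on $\ker p_\pm$. Put $U_\pm=T_\pm(\pm T_\pm^*JT_\pm)^{-1/2}$ and $D_\pm=U_\pm^*H^{-1}U_\pm$. Then $U^*JU=J$ and $U^{-1}JH^{-1}U=JU^*H^{-1}U=D$. Finally, $\Gamma$ is the upper block of $U_-$ times the inverse of its lower block.
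\end{proof}

\section{Boundary control systems and feedback}\label{SEC:BCS}

We collect the facts from systems theory that we use. They can be found in Jacob, Zwart \cite[Chapters 11--13]{JZ}, see also \cite[Section 3]{JW}.

\begin{dfn} Let $\cA\colon D(\cA)\subseteq X\to X$, $\cB\colon D(\cA)\to\CC^p$ and $\cC\colon D(\cA)\to\CC^q$ be linear. The triple $(\cA,\cB,\cC)$ is a \emph{boundary control system} if $\cA|_{\ker\cB}$ generates a $\Cnull$-semigroup, $\cB$ is surjective and $\cC|_{\ker\cB}$ is continuous for the graph norm. It is \emph{well-posed} if for every $t_0>0$ there is $c>0$ such that the classical solutions of $\dot z=\cA z$, $\cB z=u$, $y=\cC z$ with $u\in\mathrm{C}^2$ satisfy
\begin{equation}\label{WP}
\|z|_{t=t_0}\|^2+\int_0^{t_0}|y|^2\dd t\leq c\Bigl(\|z|_{t=0}\|^2+\int_0^{t_0}|u|^2\dd t\Bigr).
\end{equation}
For large $\Re s$ its \emph{transfer function} is determined by $\mathbf{G}(s)\cB z=\cC z$ for $z\in\ker(s-\cA)$.
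\end{dfn}

\begin{thm}\label{WEISS} Let $(\cA,\cB,\cC)$ be a well-posed boundary control system.
\begin{itemize}
\item[(i)] (Weiss \cite{Weiss}, in the form of \cite[Theorem 3.6]{JW}) Let $F\in\CC^{p\times q}$. If $(I+\mathbf{G}(s)F)^{-1}$ exists and is uniformly bounded on a right half-plane, then $(\cA,\cB+F\cC,\cC)$ is a well-posed boundary control system.
\item[(ii)] (\cite[Lemma 13.1.14]{JZ}) If $B$ is a bounded operator on $X$, then $(\cA+B,\cB,\cC)$ is a well-posed boundary control system.\hfill\qed
\end{itemize}
\end{thm}

We return to the operator $\cA$ of Section \ref{SEC:PREP}. By $(\Sigma)$ we denote the triple with $\cB z=W_Bz(0)$ and $\cC z=z(0)$, and by $(\Sigma_0)$ the triple with $\cB z=z_-(0)$ and $\cC z=z(0)$.

\begin{lem}\label{REF} If \eqref{E} holds, then $(\Sigma_0)$ is a well-posed boundary control system with $\mathbf{G}(s)u=(G(s)u,u)$.
\end{lem}
\begin{proof} It is a boundary control system by Lemmas \ref{GREEN} and \ref{INFTY}. By \eqref{EQ-GREEN} its classical solutions satisfy $\frac{\mathrm{d}}{\mathrm{d}t}\|z\|^2\leq2|u|^2-|y|^2$, which gives \eqref{WP}. The formula for $\mathbf{G}$ is the definition of $G$.
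\end{proof}

\section{Generation}\label{SEC:GEN}

We first relate generation to the cluster set, using only the standing assumptions. Afterwards we compute the cluster set from the behavior of $\HH$ at zero. Part (ii) of the next result is known, cf.~\cite{JK,WW}.

\begin{prop}\label{SUFF} Assume \eqref{E}.
\begin{itemize}
\item[(i)] If $K+QG_\infty$ is invertible for all $G_\infty\in\cG$, then $(\Sigma)$ is a well-posed boundary control system. In particular, $A$ generates a $\Cnull$-semigroup.
\item[(ii)] If $W_B$ is dissipative, then $A$ generates a contraction semigroup.
\end{itemize}
\end{prop}
\begin{proof} (i) By compactness of the set of contractions, $(K+QG(s))^{-1}$ exists and is bounded on a right half-plane. For $(\Sigma_0)$ and $F=[Q\;\;K-I]$ we have $I+F\mathbf{G}=K+QG$. Hence $(I+\mathbf{G}F)^{-1}=I-\mathbf{G}(K+QG)^{-1}F$ is bounded there. Theorem \ref{WEISS}(i) applies, and the resulting system is $(\Sigma)$.

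(ii) The operator $A$ is dissipative by \eqref{EQ-GREEN}. As $J$ is negative definite on $\gr G(1)$, the matrix $K+QG(1)$ is invertible. For $f\in X$ we thus find $u$ with $(1-A_0)^{-1}f+\gamma(1)u\in D(A)$. So $1-A$ is surjective.
\end{proof}

\begin{prop}\label{NEC} If $A$ generates a $\Cnull$-semigroup, then \eqref{E} holds and $K+QG_\infty$ is invertible for every strict contraction $G_\infty\in\cG$.
\end{prop}
\begin{proof} There is $c>0$ such that for all sufficiently large $\sigma$
\begin{equation}\label{HY}
\|(s-A)z\|\geq c\,\sigma\|z\|\quad\text{for }z\in D(A).
\end{equation}
For such $s$ the map $z\mapsto W_Bz(0)$ is injective on $\ker(s-\cA)$, so this space has dimension at most $n_-$. Step 2 in the proof of Lemma \ref{INFTY}, with $s$ in place of $1$, gives $\beta\leq0$ and hence \eqref{E}.

Let $G_k=G(s_k)\to G_\infty$ with $\sigma_k\to\infty$ and $|G_\infty|<1$. Suppose that $v=(G_\infty u,u)\in\ker W_B$ with $u\neq0$. The matrices $\left[\begin{smallmatrix}I&G_k\\G_k^*&I\end{smallmatrix}\right]$ are invertible and so is their limit. Therefore
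$$
v=(a_k,G_k^*a_k)+(G_ku_k,u_k)\quad\text{with}\quad a_k\to0,\;u_k\to u.
$$
Let $y_k$ be the function from Lemma \ref{WEYL}(ii) for $s_k$ and $a_k$. Then $z_k=y_k+\gamma(s_k)u_k$ has $z_k(0)=v$, so $z_k\in D(A)$, and $(s_k-A)z_k=2\sigma_ky_k$. By Lemma \ref{WEYL},
$$
2\sigma_k\|y_k\|^2\to0\quad\text{and}\quad2\sigma_k\|\gamma(s_k)u_k\|^2\to|u|^2-|G_\infty u|^2>0.
$$
Thus $\|y_k\|/\|z_k\|\to0$, which contradicts \eqref{HY}.
\end{proof}

For two equations this settles the generation problem. For arbitrary $n$ it identifies the Hamiltonians that admit a matrix test.

\begin{thm}\label{GENERAL}\mbox{}
\begin{itemize}
\item[(i)] Let $n=2$. Then $A$ generates a $\Cnull$-semigroup if and only if \eqref{E} holds and $K+Qg\neq0$ for all $g\in\cG$ with $|g|<1$.
\item[(ii)] Let $n$ be arbitrary, assume \eqref{E}, and let $\HH$ and $\HH^{-1}$ be bounded near zero. Let $G_0$ be a contraction. Then $\cG=\{G_0\}$ holds if and only if, for every $W_B$, generation is equivalent to $W_B\gr G_0=\CC^{n_-}$.
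\end{itemize}
\end{thm}
\begin{proof} (i) Necessity is Proposition \ref{NEC}. For sufficiency we may assume by Proposition \ref{SUFF}(ii) that $W_B$ is not dissipative. Then $\ker W_B$ is spanned by some $(g_0,1)$ with $|g_0|<1$. So $g_0$ is the only zero of $g\mapsto K+Qg$, and $g_0\notin\cG$ by assumption. Now Proposition \ref{SUFF}(i) applies.

(ii) For large real $s=\sigma$ the function $z=\gamma(\sigma)u$ satisfies $|z'|\leq C\sigma|z|$, and thus $|z|\geq e^{-C}|u|$, on $[0,1/\sigma]$. Lemma \ref{WEYL}(i) gives $|u|^2-|G(\sigma)u|^2\geq c|u|^2$ with $c>0$ independent of $\sigma$. Hence $\cG$ contains a strict contraction. If $\cG=\{G_0\}$, the equivalence thus follows from Propositions \ref{SUFF} and \ref{NEC}.

Conversely, assume the equivalence and suppose that $G_1\in\cG\setminus\{G_0\}$ is a strict contraction. Choose $u\neq0$ and $Q$ with $Q(G_1-G_0)u=-u$, and put $K=I-QG_0$. Then $K+QG_0=I$, so $A$ is a generator. But $(K+QG_1)u=0$, contrary to Proposition \ref{NEC}. So $G_0$ is the only strict contraction in $\cG$. It is then an isolated point of the connected set $\cG$.
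\end{proof}

\begin{rem}\label{REM-OPEN} For $n\geq3$, Propositions \ref{SUFF} and \ref{NEC} leave one case undecided: $W_B$ is not dissipative, and $K+QG_\infty$ is singular for some $G_\infty\in\cG$, but only for $G_\infty$ of norm one. This case does not occur in Theorem \ref{MAIN}, and it causes no gap for well-posedness, see Theorem \ref{WP-THM}.
\end{rem}

We come to the key estimate. We write $\langle\HH\rangle_h=\frac1h\int_0^h\HH\dd\xi$.

\begin{prop}\label{ZYG} Assume \eqref{E} and let $0<m\leq\HH\leq m'$ hold almost everywhere near zero. Then
$$
\limsup_{\Re s\to\infty}\bigl|G(s)-\Gamma(\langle\HH\rangle_{1/|s|})\bigr|\leq C\kappa(\HH),
$$
where $C$ depends only on $n$, $m$ and $m'$.
\end{prop}
\begin{proof} The constants $c$, $C>0$ and a small $\epsilon_0\in(0,1/4)$ will depend only on $n$, $m$ and $m'$. The left hand side is at most $2$, so we may assume $\kappa(\HH)<\epsilon_0$. Let $\kappa(\HH)<\epsilon<\epsilon_0$. We choose $\delta>0$ and $0<h_0\leq\epsilon\delta$ such that $m\leq\HH\leq m'$ on $[0,3\delta]$ and
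$$
\int_0^{2\delta}|\Delta_t^2\HH|\dd\xi\leq\epsilon t\quad\text{for }0<t\leq2h_0.
$$
Let $\sigma\geq1/h_0$ and put $h=1/|s|\leq h_0$.

\smallskip

1.~We smooth $\HH$ at the scale $h$. For $\xi\in[0,2\delta]$ let
$$
H(\xi)=\frac1{h^2}\int_0^h\!\!\int_0^h\bigl(2\HH(\xi+a+b)-\HH(\xi+2a+2b)\bigr)\dd a\dd b.
$$
Then $H$ is Hermitian, $|H|\leq3m'$, the derivative $H'$ is absolutely continuous, and
$$
\HH-H=\frac1{h^2}\int_0^h\!\!\int_0^h\Delta^2_{a+b}\HH\dd a\dd b,\qquad H''=\frac{2\Delta_h^2\HH}{h^2}-\frac{\Delta^2_{2h}\HH}{4h^2}.
$$
This gives the first two of the following estimates on $[0,2\delta]$:
\begin{equation}\label{MOLL}
\int|\HH-H|\leq\epsilon h,\qquad\int|H''|\leq\frac{3\epsilon}h,\qquad\sup|H'|\leq\frac{C\epsilon}h,\qquad\int|H'|^2\leq\frac{C\epsilon}h.
\end{equation}
The third holds because the mean of $H'$ has norm at most $3m'/\delta\leq3m'\epsilon/h$, and $H'$ differs from its mean by at most $\int|H''|$. The fourth follows from $\int|H'|^2\leq\int\tr(H'H')=\tr(HH')\big|_0^{2\delta}-\int\tr(HH'')$. For $\xi\in[0,\delta]$ we obtain
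\begin{equation}\label{MEAN}
\Bigl|H(\xi)-\frac1h\int_\xi^{\xi+h}\HH\Bigr|\leq h\sup|H'|+\epsilon\leq C\epsilon.
\end{equation}
If $\epsilon_0$ is small, we thus have $m/2\leq H\leq2m'$ on $[0,\delta]$. From now on we work on this interval.

\smallskip

2.~We separate the two directions of propagation. Let $z=\gamma(s)u$ with $|u|=1$. With Lemma \ref{BLOCK} put $U=U(H(\xi))$, $D=D(H(\xi))$, $L=U^{-1}U'$ and $w=U^{-1}z$. Then $z'=sJ\HH^{-1}z$ becomes
$$
w'=(sD-L+R_1)w,\qquad R_1=sU^{-1}J(\HH^{-1}-H^{-1})U,
$$
and $\int|R_1|\leq C\epsilon$ by \eqref{MOLL}. Differentiating $U^*JU=J$ gives $L^*J+JL=0$. Hence the block diagonal part $L_d=\diag(L_{++},L_{--})$ of $L$ is skew-Hermitian.

\smallskip

3.~We remove the off-diagonal part of $L$. Since $D_\pm\geq c$, the Sylvester equations
$$
D_+N_{+-}+N_{+-}D_-=L_{+-},\qquad D_-N_{-+}+N_{-+}D_+=-L_{-+}
$$
have unique solutions. The matrix $N$ with these off-diagonal blocks and zero diagonal blocks satisfies $DN-ND=L-L_d$. Both $L$ and $N$ are linear in $H'$, with coefficients that are smooth functions of $H$. Therefore
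$$
|L|+|N|\leq C|H'|\quad\text{and}\quad|N'|\leq C(|H''|+|H'|^2).
$$
In particular $|N/s|\leq C\epsilon\leq1/10$ if $\epsilon_0$ is small. We define $v$ by $w=(I+N/s)v$. The identity
$$
(sD-L)(I+N/s)=(I+N/s)(sD-L_d)+(NL_d-LN)/s
$$
shows that
\begin{equation}\label{NORMAL}
v'=(sD-L_d+R)v,\qquad R=(I+N/s)^{-1}\bigl((NL_d-LN-N')/s+R_1(I+N/s)\bigr),
\end{equation}
and \eqref{MOLL} yields $\int_0^\delta|R|\leq C\epsilon$.

\smallskip

4.~By Lemma \ref{WEYL}(i) we have $w^*Jw=z^*Jz\leq0$, that is, $|w_+|\leq|w_-|$. With $|v-w|\leq|v|/10$ we get $|v_+|\leq|v_-|+|v|/5$, and hence $|v_+|\leq2|v_-|$. As $v$ has no zeros, $r=|v_+|/|v_-|$ is absolutely continuous with $0\leq r\leq2$, and $|v|\leq3|v_-|$. Since $D$ is Hermitian and $L_d$ is skew-Hermitian, \eqref{NORMAL} implies that almost everywhere
$$
|v_+|'\geq c\sigma|v_+|-|R||v|\quad\text{and}\quad|v_-|'\leq|R||v|.
$$
Thus $r'\geq c\sigma r-9|R|$. We multiply by $e^{-c\sigma\xi}$, integrate over $[0,\delta]$, and find $r(0)\leq2e^{-c\sigma\delta}+C\epsilon$. As $|v(0)|\leq C$ and $|N/s|\leq C\epsilon$, it follows that $|w_+(0)|\leq C(e^{-c\sigma\delta}+\epsilon)$.

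Let $\Gamma_0=\Gamma(H(0))$. We apply $[I\;\;{-\Gamma_0}]$ to $(G(s)u,u)=U_+w_+(0)+U_-w_-(0)$. This annihilates the last summand and gives $|(G(s)-\Gamma_0)u|\leq C|w_+(0)|$. By \eqref{MEAN} we have $|\Gamma_0-\Gamma(\langle\HH\rangle_h)|\leq C\epsilon$. Altogether
$$
|G(s)-\Gamma(\langle\HH\rangle_{1/|s|})|\leq C(e^{-c\sigma\delta}+\epsilon).
$$
It remains to let $\sigma\to\infty$ and then $\epsilon\searrow\kappa(\HH)$.
\end{proof}

The second way to compute $\cG$ puts no restriction on the eigenvalues of $P_1\HH$. It uses a symmetrizer in the spirit of \cite{Kreiss}. Let $\Pi(\xi)$ be the projection onto $Z^-(\xi)$ along $Z^+(\xi)$.

\begin{prop}\label{BV} Assume \eqref{E} and let $\Pi$ agree almost everywhere near zero with a function of bounded variation. Then $J\ran\Pi(0+)$ is the graph of a strict contraction $G_0$, and $\cG=\{G_0\}$.
\end{prop}
\begin{proof} We use the right continuous representative of $\Pi$ on a small interval $[0,\delta_0]$ and put $\Xi=(I-2\Pi)J$. For almost every $\xi$ and $U=U(\HH(\xi))$, Lemma \ref{BLOCK} gives $I-2J\Pi J=UJU^{-1}$, and hence $v^*\Xi v=|U^{-1}v|^2$. Both $\Xi$ and $\Xi^{-1}=J(I-2\Pi)$ are bounded. By right continuity we get $c\leq\Xi\leq C$ and $\Xi+J\geq0$ on all of $[0,\delta_0)$. The kernel of $\Xi(0)+J=2(I-\Pi(0))J$ is $J\ran\Pi(0)$. It has dimension $\tr\Pi(0)=n_-$ and $J$ is negative definite on it. So it equals $\gr G_0$ for a strict contraction $G_0$.

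Let $z=\gamma(s)u\neq0$ and
$$
q(\eta,\xi)=\frac{z(\xi)^*(\Xi(\eta)+J)z(\xi)}{z(\xi)^*\Xi(\eta)z(\xi)},\qquad q(\xi)=q(\xi,\xi).
$$
By Lemma \ref{WEYL}(i) the values lie in $[0,1]$. Moreover $|q(\eta_1,\xi)-q(\eta_2,\xi)|\leq C|\Xi(\eta_1)-\Xi(\eta_2)|$ with $C$ independent of $s$ and $u$. For almost every $\eta$ the function $w=U(\HH(\eta))^{-1}z$ satisfies $q(\eta,\cdot)=2|w_+|^2/|w|^2$, $|w_+|\leq|w_-|$ and $w'(\eta)=sD(\HH(\eta))w(\eta)$. The least eigenvalue of $D_+(\HH(\eta))$ is $1/\lambda(\eta)$, with $\lambda$ as in Lemma \ref{SPEED}. At $\xi=\eta$ we thus have $(|w_+|^2)'\geq2\sigma|w_+|^2/\lambda$ and $(|w_-|^2)'\leq0$, and so $\partial_2q(\eta,\eta)\geq\sigma q(\eta)/\lambda(\eta)$.

Let $\nu(\delta)$ be the variation of $\Xi$ on $[0,\delta]$, where $\delta<\delta_0$. For a partition $0=\xi_0<\dots<\xi_k=\xi\leq\delta$ we get
$$
q(\xi)-q(0)\geq-C\nu(\delta)+\sum_j\int_{\xi_j}^{\xi_{j+1}}\partial_2q(\xi_j,\eta)\dd\eta.
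$$
The integrands are dominated by $C|z'|/|z|$, and $\Xi$ is continuous outside a countable set. Letting the mesh tend to zero we obtain
$$
q(\xi)\geq q(0)-C\nu(\delta)+\sigma\int_0^\xi q/\lambda\dd\eta.
$$
In particular $q\geq q(0)-C\nu(\delta)$ on $[0,\delta]$. We insert this into the integral and use $q(\delta)\leq1$ to get
$$
q(0)\leq C\nu(\delta)+\Bigl(1+\sigma\int_0^\delta\lambda^{-1}\dd\eta\Bigr)^{-1}.
$$
Since $\nu(\delta)\to0$ for $\delta\searrow0$, we see that $q(0)\to0$ for $\sigma\to\infty$, uniformly in $u$ and in the imaginary part of $s$. For $G_\infty\in\cG$ the form of $\Xi(0)+J\geq0$ therefore vanishes on $\gr G_\infty$. This means $G_\infty=G_0$.
\end{proof}

We can now state our main result on generation. We do so for general $P_1$.

\begin{thm}\label{MAIN} Let $\HH$ be measurable and almost everywhere positive definite with $\HH^{-1}\in\Ls^1_{\mathrm{loc}}[0,\infty)$. Assume one of the following two conditions.
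\begin{itemize}
\item[(a)] $\HH$ and $\HH^{-1}$ are bounded near zero and $\kappa(\HH)=0$. In this case let $\cZ$ be the set of the negative spectral subspaces of the matrices $P_1H$, where $H$ is a limit point of $\langle\HH\rangle_h$ for $h\searrow0$.
\item[(b)] $\Pi$ agrees almost everywhere near zero with a function of bounded variation. In this case let $\cZ=\{\ran\Pi(0+)\}$.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(i)] The operator $A$ generates a $\Cnull$-semigroup on $\Ls^2_\HH(0,\infty)$.
\item[(ii)] The triple $(\Sigma)$ is a well-posed boundary control system.
\item[(iii)] Condition \eqref{E} holds and $W_BP_1^{-1}Z=\CC^{n_-}$ for every $Z\in\cZ$.
\end{itemize}
If $\HH$ is continuous at zero with $\HH(0)>0$, then the second condition in (iii) is \eqref{TEST}.
\end{thm}
\begin{proof} Each of (i)--(iii) implies \eqref{E}, see Proposition \ref{NEC}. So we assume \eqref{E}. By Proposition \ref{ZYG} and Lemma \ref{BLOCK} in case (a), and by Proposition \ref{BV} in case (b), the set $\cG$ consists of strict contractions whose graphs are exactly the spaces $JZ$ with $Z\in\cZ$. Now (i)$\Rightarrow$(iii) is Proposition \ref{NEC}, (iii)$\Rightarrow$(ii) is Proposition \ref{SUFF}(i), and (ii)$\Rightarrow$(i) holds by definition. In the continuous case $\cZ=\{Z^-(0)\}$ and $P_1^{-1}Z^-(0)=\HH(0)Z^-(0)$.
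\end{proof}

\begin{rem}\label{REM-MAIN}\mbox{}
\begin{itemize}
\item[(i)] In the situation of \cite[Theorem 4.10]{JW} both (a) and (b) hold, and \eqref{E} follows from Lemma \ref{SPEED} as $\lambda$ is bounded. So Theorem \ref{MAIN} contains that result, and the assumptions (b)--(d) made there can be dropped. In \cite{JW} the domain is written with the condition $(\HH x)'\in\Ls^2_\HH(0,\infty)$. We read this as $P_1(\HH x)'\in\Ls^2_\HH(0,\infty)$, which is the condition used in the proof given there.
\item[(ii)] If $\HH$ has bounded variation near zero, then $\kappa(\HH)=0$, since $\frac1h\int_0^\delta|\Delta_h^2\HH|$ is at most twice the variation on the open interval $(0,\delta+2h)$. By H\"older's inequality we also have $\kappa(\HH)=0$ if $\|\Delta_h^2\HH\|_{\Ls^p(0,\delta)}=O(h)$ for some $\delta>0$ and some $1<p\leq\infty$. For $p=\infty$ this is the Zygmund condition.
\item[(iii)] If $P_1$ is definite, then $A=A_0$. Lemma \ref{INFTY} and the first paragraph of the proof of Proposition \ref{NEC} remain valid. So $A$ is a generator if and only if \eqref{E} holds, and no regularity is needed.
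\end{itemize}
\end{rem}

\begin{cor}\label{COR-P0} Assume (a) or (b) of Theorem \ref{MAIN} and $\int_0^\infty\lambda^{-1}\dd\xi=\infty$. Let $P_0\in\CC^{n\times n}$ be such that $\HH^{1/2}(P_0+P_0^*)\HH^{1/2}$ is bounded. Replace $P_1(\HH x)'$ by $P_1(\HH x)'+P_0\HH x$ in the definitions of $A$ and $(\Sigma)$, including the domains. Then (i) and (ii) of Theorem \ref{MAIN} are both equivalent to $W_BP_1^{-1}Z=\CC^{n_-}$ for all $Z\in\cZ$.
\end{cor}
\begin{proof} The Hermitian part of $P_0$ contributes a bounded operator. By the bounded perturbation theorem and Theorem \ref{WEISS}(ii) we may assume $P_0^*=-P_0$. Then $\Phi(\xi)=\exp(-\xi P_1^{-1}P_0)$ satisfies $\Phi^*P_1\Phi=P_1$. The isometry $x\mapsto\Phi^*x$ leads to the system with $P_0=0$, the Hamiltonian $\tilde\HH=\Phi^{-1}\HH(\Phi^*)^{-1}$, and the same boundary values. As $P_1\tilde\HH=\Phi^*P_1\HH(\Phi^*)^{-1}$, the function $\lambda$, condition (b) and $\Pi(0+)$ are preserved. In case (a) we have, uniformly near zero, $\Delta_h^2\tilde\HH=\Phi^{-1}(\Delta_h^2\HH)(\Phi^*)^{-1}+O(h)$ and $\langle\tilde\HH\rangle_h=\langle\HH\rangle_h+O(h)$. So (a) and $\cZ$ are preserved as well. Now apply Lemma \ref{SPEED} and Theorem \ref{MAIN}.
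\end{proof}

Both global assumptions of the corollary are satisfied if $\HH$ is bounded, as in \cite[Corollary 4.12]{JW}.

\section{Well-posedness}\label{SEC:WP}

For well-posedness the cluster set gives a complete answer under the standing assumptions alone.

\begin{thm}\label{WP-THM} The triple $(\Sigma)$ is a well-posed boundary control system if and only if \eqref{E} holds and $K+QG_\infty$ is invertible for all $G_\infty\in\cG$. In this case, for every splitting of the rows of $W_B$ into $W_{B,1}$ and $W_{B,2}$ and every $W_C\in\CC^{q\times n}$, also
\begin{equation}\label{SPLIT}
\dot x=P_1(\HH x)',\qquad u=W_{B,1}(\HH x)(0),\qquad0=W_{B,2}(\HH x)(0),\qquad y=W_C(\HH x)(0)
\end{equation}
is a well-posed boundary control system.
\end{thm}
\begin{proof} Sufficiency is Proposition \ref{SUFF}(i). Let $(\Sigma)$ be well-posed. Then \eqref{E} holds by Proposition \ref{NEC}. For $a\in\CC^{n_-}$ the function $t\mapsto e^{st}\gamma(s)a$ is a classical solution with input $e^{st}(K+QG(s))a$, and its output has norm at least $e^{\sigma t}|a|$. From \eqref{WP} with $t_0=1$ and $2\sigma\|\gamma(s)a\|^2\leq|a|^2$ we get
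$$
|a|^2\leq c\,(e^{2\sigma}-1)^{-1}|a|^2+c\,|(K+QG(s))a|^2.
$$
Hence $|a|^2\leq c|(K+QG_\infty)a|^2$ for $G_\infty\in\cG$. Finally, \eqref{SPLIT} is a boundary control system by Lemma \ref{GREEN} and since $A$ is a generator. Its classical solutions are those of $(\Sigma)$ with input $(u,0)$, so \eqref{WP} is inherited.
\end{proof}

In the situation of Theorem \ref{MAIN}, generation thus implies well-posedness of \eqref{SPLIT}. By the last argument of the proof the same holds with $P_0$ as in Corollary \ref{COR-P0}. Next we remove the smooth diagonalization from the $\Ls^2$-case of \cite[Theorem 1.5]{JMZ} and from the well-posedness result of \cite{ZGMV}. Here $P_1$ may be definite.

\begin{cor}\label{COMPACT} Let $\HH\colon[a,b]\to\CC^{n\times n}$ be measurable and positive definite with $\HH$ and $\HH^{-1}$ bounded. Let $\HH$ be continuous at $a$ and $b$ with $\kappa(\HH(a+\cdot))=\kappa(\HH(b-\cdot))=0$. Let $P_0$ be arbitrary and let $[W_b\;\;W_a]\in\CC^{n\times2n}$ have rank $n$. Then $P_1(\HH x)'+P_0\HH x$, with the boundary condition $W_b(\HH x)(b)+W_a(\HH x)(a)=0$, generates a $\Cnull$-semigroup on $\Ls^2_\HH(a,b)$ if and only if
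$$
W_b\HH(b)Z^+(b)+W_a\HH(a)Z^-(a)=\CC^n.
$$
In this case the system with input $W_b(\HH x)(b)+W_a(\HH x)(a)$ and output $((\HH x)(b),(\HH x)(a))$ is well-posed.
\end{cor}
\begin{proof} We may assume $P_0=0$ and $[a,b]=[0,2]$. Passing to $\hat z(\xi)=(z(2-\xi),z(\xi))$ gives a system of size $2n$ on $[0,1]$ with $\hat P_1=\diag(-P_1,P_1)$ and $\hat\HH(\xi)=\diag(\HH(2-\xi),\HH(\xi))$. It carries the condition $\hat z(1)\in\mathcal{L}=\{(v,v)\:;\:v\in\CC^n\}$, which we include in $D(\cA)$. The space $\mathcal{L}$ is its own $\hat P_1$-orthogonal complement. Hence Lemma \ref{GREEN} holds with $\beta=0$. Problem \eqref{BVP} then has at most one solution, and it has one because there are $2n$ boundary conditions. So the conclusions of Lemma \ref{INFTY} hold. The proof of Lemma \ref{WEYL} is unchanged, where in part (ii) the equality $E_s(1)=\mathcal{L}$ forces $y(1)\in\mathcal{L}$.

Once \eqref{E} is granted, the proofs of Lemma \ref{REF} and of Propositions \ref{SUFF}, \ref{NEC} and \ref{ZYG} use the underlying interval only through these three lemmas. They thus apply, and generation and well-posedness are both equivalent to \eqref{TEST} for the folded system. It remains to note that the negative spectral subspace of $\hat P_1\hat\HH(0)$ is $Z^+(b)\times Z^-(a)$.
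\end{proof}

\section{Sharpness}\label{SEC:SHARP}

We fix a positive definite matrix $\HH_0$ and a non-decreasing function $\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(h)/h\to\infty$ for $h\searrow0$. We call $\HH$ \emph{admissible} if it is continuous on $[0,\infty)$, smooth on $(0,\infty)$, equal to $\HH_0$ at zero and on $[1,\infty)$, and if
$$
\tfrac12\HH_0\leq\HH(\xi)\leq2\HH_0\quad\text{and}\quad|\HH(\xi+h)-\HH(\xi)|\leq\omega(h)\quad\text{for }\xi\geq0,\;h>0.
$$
Admissible Hamiltonians satisfy \eqref{E} by Lemma \ref{SPEED}. Our aim is to place prescribed matrices in their cluster sets.

We choose $S_0$ in Section \ref{SEC:PREP} so that it also diagonalizes $\HH_0$. It can be taken real if $P_1$ and $\HH_0$ are real. After replacing $\omega$ by a multiple we may thus assume that $P_1=J$ and that $B=J\HH_0^{-1}$ is real and diagonal. Then $\Gamma(\HH_0)=0$, and \eqref{TEST} says that $K$ is invertible.

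Let $\Psi(\HH,s,a)$ be the matrix that maps $z(a)$ to $z(0)$ for the solutions of $z'=sJ\HH^{-1}z$. For a strict contraction $G_*$ and $\eta>0$ let $\mathcal{O}(G_*,\eta)$ be the set of invertible matrices which map the graph of every contraction onto the graph of a matrix at distance less than $\eta$ from $G_*$. This set is open, as the contractions form a compact set.

\begin{lem}\label{BUMP} Let $|G_*|<1$ and $a$, $\eta$, $\sigma_0>0$. There are $\sigma\geq\sigma_0$, $\delta\in(0,a/2)$, $c>0$ and functions $f_\tau\in\mathrm{C}_c^\infty(\delta,2\delta)$ with real symmetric values, such that for all sufficiently large $\tau$
\begin{itemize}
\item[(i)] $\Psi(\HH_0+f_\tau,\sigma+i\tau,a)\in\mathcal{O}(G_*,\eta)$,
\item[(ii)] $\sup|f_\tau|\leq c/\tau$ and $\sup|f_\tau'|\leq c$,
\item[(iii)] $\tau\int|f_\tau|+\tau^{-1}\int|f_\tau''|\leq C\artanh|G_*|$, where $C$ depends only on $\HH_0$.
\end{itemize}
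\end{lem}
\begin{proof} 1.~Let $G_*=\sum_jg_jp_jq_j^*$ be a singular value decomposition. Put $F=\sum_j\artanh(g_j)p_jq_j^*$ and $Y=\left[\begin{smallmatrix}0&F\\F^*&0\end{smallmatrix}\right]$. Then $|Y|=\artanh|G_*|$. Since $e^Y(0,q_j)$ is a multiple of $(g_jp_j,q_j)$ and $e^Y$ fixes $\{0\}\times\ker G_*$, the matrix $e^Y$ maps $\gr0$ onto $\gr G_*$. The matrix $e^{-\sigma aB}$ maps graphs of contractions onto graphs of matrices which tend to zero uniformly for $\sigma\to\infty$. So we can fix $\sigma\geq\sigma_0$ with $e^Ye^{-\sigma aB}\in\mathcal{O}(G_*,\eta)$.

Fix $0\leq\phi\in\mathrm{C}_c^\infty(1,2)$ with integral one, let $\phi_\delta=\delta^{-1}\phi(\cdot/\delta)$, and consider
\begin{equation}\label{AVERAGED}
w'=(\sigma B-\phi_\delta Y)w.
\end{equation}
For $\delta\searrow0$ the matrix that maps $w(a)$ to $w(0)$ tends to $e^Ye^{-\sigma aB}$, as one sees by rescaling $[0,2\delta]$. We fix $\delta<a/2$ for which it belongs to $\mathcal{O}(G_*,\eta)$.

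2.~The matrix $V_0=-iJY$ is Hermitian and has zero diagonal blocks. We put
$$
V(t)=e^{itB}V_0e^{-itB}+e^{-itB}\overline{V_0}e^{itB},\qquad f_\tau(\xi)=\tau^{-1}\phi_\delta(\xi)\HH_0V(\tau\xi)\HH_0.
$$
The second summand of $V$ is the entrywise conjugate of the first, so $V$ is real symmetric. The functions $V$, $V'$ and $V''$ are bounded by $C|Y|$. This gives (ii) and (iii) for $\tau\geq1/\delta$.

3.~We have $(\HH_0+f_\tau)^{-1}=\HH_0^{-1}-\tau^{-1}\phi_\delta V(\tau\xi)+O(\tau^{-2})$ uniformly in $\xi$. If $z'=(\sigma+i\tau)J(\HH_0+f_\tau)^{-1}z$, then $w=e^{-i\tau\xi B}z$ therefore solves
$$
w'=\bigl(\sigma B-\phi_\delta Y-i\phi_\delta Je^{-2i\tau\xi B}\overline{V_0}e^{2i\tau\xi B}+O(\tau^{-1})\bigr)w.
$$
Each non-zero entry of $\overline{V_0}$ couples a positive with a negative eigenvalue of $B$. By the Riemann--Lebesgue lemma the coefficient matrix, which is bounded uniformly in $\tau$, converges weakly$^*$ in $\Ls^\infty(0,a)$ to that of \eqref{AVERAGED}. The fundamental matrices then converge uniformly. Indeed, they are relatively compact by the Arzel\`a--Ascoli theorem, and every limit solves the integrated form of \eqref{AVERAGED}. So for large $\tau$ the map $w(a)\mapsto w(0)$ lies in $\mathcal{O}(G_*,\eta)$. The diagonal unitary matrix $e^{-i\tau aB}$ permutes the graphs of contractions, and (i) follows.
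\end{proof}

\begin{prop}\label{CONSTR} Let $(G_k)_{k\geq1}$ be a sequence of strict contractions. There is a real admissible $\HH$ such that $\cG$ contains all limit points of $(G_k)$ and
\begin{equation}\label{Z1}
\sup_{h>0}\frac1h\int_0^\infty|\Delta_h^2\HH|\dd\xi\leq C\sup_k\artanh|G_k|,
\end{equation}
where $C$ depends only on $\HH_0$.
\end{prop}
\begin{proof} We proceed by induction. Let $a_1=\tau_0=1$ and let $\eta_0$ be half the least eigenvalue of $\HH_0$. In step $k$ we apply Lemma \ref{BUMP} with $G_*=G_k$, $a=a_k$, $\eta=1/k$ and $\sigma_0=k$, and obtain $\sigma_k$, $\delta_k$ and $c_k$. We choose $\tau_k\geq2\tau_{k-1}$ so large that the lemma applies and that
$$
c_k/\tau_k\leq2^{-k}\min\{\eta_0,\dots,\eta_{k-1}\}\quad\text{and}\quad2c_kh\leq2^{-k}\omega(h)\;\text{ for }0<h\leq1/\tau_k.
$$
Let $f_k$ be the resulting function, $s_k=\sigma_k+i\tau_k$ and $a_{k+1}=\delta_k$. By continuous dependence on the coefficients there is $\eta_k>0$ such that $\Psi(\HH,s_k,a_k)\in\mathcal{O}(G_k,1/k)$ whenever $|\HH-\HH_0-f_k|\leq\eta_k$ on $[0,a_k]$.

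Put $\HH=\HH_0+\sum_kf_k$. The series converges uniformly with $\sum_k\sup|f_k|\leq\eta_0$, the support of $f_k$ lies in $(a_{k+1},a_k)$, and $a_k\to0$. Since $\omega$ is non-decreasing, we have
$$
|f_k(\xi+h)-f_k(\xi)|\leq2c_k\min\{h,1/\tau_k\}\leq2^{-k}\omega(h).
$$
Hence $\HH$ is admissible. On $[0,a_k]$ we have $|\HH-\HH_0-f_k|\leq\sum_{j>k}\sup|f_j|\leq\eta_k$. By Lemma \ref{WEYL}(i) the space $E_{s_k}(a_k)$ is the graph of a contraction, and $\gr G(s_k)=\Psi(\HH,s_k,a_k)E_{s_k}(a_k)$. Thus $|G(s_k)-G_k|<1/k$. As $\sigma_k\geq k$, the claim on $\cG$ follows. Finally, Lemma \ref{BUMP}(iii) gives
$$
\frac1h\int|\Delta_h^2f_k|\leq\min\Bigl\{\frac4h\int|f_k|,\;h\int|f_k''|\Bigr\}\leq4C\min\Bigl\{\frac1{h\tau_k},h\tau_k\Bigr\}\artanh|G_k|.
$$
Because $\tau_k\geq2\tau_{k-1}$, the last minima add up to at most $4$. This proves \eqref{Z1}.
\end{proof}

\begin{thm}\label{SHARP} Let $P_1$, $\HH_0$ and $\omega$ be given as above.
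\begin{itemize}
\item[(i)] There is an admissible $\HH$ such that the following holds for every $W_B$. The operator $A$ generates a $\Cnull$-semigroup if and only if $W_B$ is dissipative. The triple $(\Sigma)$ is a well-posed boundary control system if and only if $v^*P_1v>0$ for all $v\in\ker W_B\setminus\{0\}$.
\item[(ii)] For every non-dissipative $W_B$ there is an admissible $\HH$ with $\int_0^\infty|\Delta_h^2\HH|\dd\xi=O(h)$ for which $A$ is not a generator.
\item[(iii)] For every $\epsilon>0$ there are an admissible $\HH$ with $\kappa(\HH)\leq\epsilon$ and a matrix $W_B$ satisfying \eqref{TEST} for which $A$ is not a generator.
\end{itemize}
If $P_1$ and $\HH_0$ are real, then $\HH$ can be chosen real.
\end{thm}
\begin{proof} A vector $v\neq0$ with $v^*Jv\leq0$ lies in the graph of the contraction $G_v=v_+v_-^*/|v_-|^2$, which is strict if $v^*Jv<0$.

(i) We apply Proposition \ref{CONSTR} to a dense sequence of strict contractions. Then $\cG$ is the set of all contractions. If $v\in\ker W_B$ has $v^*Jv<0$, then $K+QG_v$ is singular, and $A$ is not a generator by Proposition \ref{NEC}. Otherwise Proposition \ref{SUFF}(ii) applies. By Theorem \ref{WP-THM}, well-posedness means that $\ker W_B$ meets the graphs of contractions only in zero. This is the stated condition.

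(ii) Take $v\in\ker W_B$ with $v^*Jv<0$, let $G_k=G_v$ for all $k$, and use Propositions \ref{CONSTR} and \ref{NEC}.

(iii) Take $G_k=G_*\neq0$ for all $k$, with $|G_*|$ so small that \eqref{Z1} gives $\kappa(\HH)\leq\epsilon$. Choose $u\neq0$ and $Q$ with $QG_*u=-u$, and let $K=I$. Then \eqref{TEST} holds, but $K+QG_*$ is singular.
\end{proof}

Part (i) applies for instance to $\omega(h)=h\log\log(1/h)$ for small $h$. It shows that generation does not imply well-posedness for such Hamiltonians: take $W_B=[Q\;\;I]$ with $|Q|=1$. Part (ii) shows that $p=1$ cannot be allowed in Remark \ref{REM-MAIN}(ii), although this integral Zygmund condition suffices for the boundary observability of strings \cite[Theorem 1.1]{FZ}.

\section{Examples}\label{SEC:EX}

\begin{ex}\textbf{(Transport on a star graph)} Let $P_1=J$ and $\HH=\diag(h_1,\dots,h_n)$, where $h_j>0$ is measurable and $1/h_j\in\Ls^1_{\mathrm{loc}}[0,\infty)$. Then $\Pi$ is constant. The solutions of $z'=J\HH^{-1}z$ are spanned by the functions $\exp(\pm\int_0^\xi1/h_j)e_j$, with the plus sign for $j\leq n_+$. Those with the minus sign belong to $X$. The others belong to $X$ if and only if $1/h_j\in\Ls^1(0,\infty)$. By Theorem \ref{MAIN}(b), $A$ is a generator if and only if $K$ is invertible and $1/h_j\notin\Ls^1(0,\infty)$ for $j=1,\dots,n_+$. For bounded continuous $h_j$ this is \cite[Proposition 4.8]{JW}.
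\end{ex}

\begin{ex}\textbf{(Vibrating string)} Consider a string with density $\rho>0$ and modulus $T>0$, where $\rho$, $1/T\in\Ls^1_{\mathrm{loc}}[0,\infty)$. It is described by
$$
P_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad\HH=\begin{bmatrix}1/\rho&0\\0&T\end{bmatrix},\qquad W_B=[w_1\;\;w_2]\neq0,
$$
and $z_1$, $z_2$ are velocity and force. The eigenvalue equation reads $z_1'=sz_2/T$, $z_2'=s\rho z_1$. Here \eqref{E} is equivalent to the classical limit point condition
\begin{equation}\label{LP}
\int_0^\infty(\rho+1/T)\dd\xi=\infty.
\end{equation}
Indeed, if the integral is finite, then all solutions are bounded and belong to $X$. If it is infinite, then the solution for $s=1$ with $z(0)=(1,1)$ has $z_1$, $z_2\geq1$ and does not belong to $X$. With the impedance $\zeta=(\rho T)^{1/2}$ we have
$$
\Pi=\frac12\begin{bmatrix}1&-\zeta\\-1/\zeta&1\end{bmatrix}\quad\text{and}\quad P_1^{-1}Z^-=\operatorname{span}\begin{bmatrix}1\\-\zeta\end{bmatrix}.
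$$
We look at four situations.

\smallskip

1.~Let $\log\zeta$ have bounded variation near zero. Then $A$ is a generator if and only if \eqref{LP} holds and $w_1\neq w_2\zeta(0+)$. This covers all positive $\mathrm{C}^1$-coefficients, whatever their growth. For $T=1$ and $\rho=(1+\xi)^{-4}$ condition \eqref{LP} holds although waves reach infinity in finite time.

\smallskip

2.~Let $\rho=1$ and $T(\xi)=2+\sum_{k\geq1}2^{-k}\cos(2^k\xi)$. This Weierstrass function is nowhere differentiable, but $|\Delta_h^2T|\leq\sum_k2^{-k}\min\{4,4^kh^2\}=O(h)$. By Theorem \ref{MAIN}(a), $A$ is a generator if and only if $w_1\neq\sqrt3\,w_2$.

\smallskip

3.~Let $\rho=1$ and $T(\xi)=2+\sin\log\log(1/\xi)$ near zero. Then $\xi T'(\xi)$ and $\xi^2T''(\xi)$ tend to zero for $\xi\searrow0$. The first property gives $\int_0^h|T-T(h)|\dd\xi\leq\int_0^h\xi|T'|\dd\xi=o(h)$, and hence $\int_0^h|\Delta_h^2T|=o(h)$. The second gives $\int_h^\delta|\Delta_h^2T|\leq h^2\int_h^{2\delta}|T''|=o(h)$. So $\kappa(\HH)=0$, and the limit points of the means of $T$ fill $[1,3]$. Thus $A$ is a generator if and only if $w_1\neq\zeta w_2$ for all $\zeta\in[1,\sqrt3]$. A whole segment of boundary conditions is excluded.

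\smallskip

4.~Let $T=1$ and $\rho(\xi)=\xi^\alpha$ with $\alpha>-1$ and $\alpha\neq0$. If $\psi\in X$ is a non-trivial solution for $s=1$, then $z(\xi)=(\psi_1(k\xi),ks^{-1}\psi_2(k\xi))$ with $k=s^{2/(\alpha+2)}$ is one for $s>0$. Since $z(0)^*P_1z(0)<0$ for the non-trivial solutions in $X$, the quotient $z_2(0)/z_1(0)$ is holomorphic and without zeros for $\Re s>0$. It therefore equals $c\,s^{-\alpha/(\alpha+2)}$ on the whole half-plane. So the span of $z(0)$ tends to a coordinate axis, on which $v^*P_1v$ vanishes. Hence $\cG$ is a single point of modulus one. By Theorem \ref{GENERAL}(i) \emph{every} boundary condition gives a generator, and by Theorem \ref{WP-THM} all but one give a well-posed system $(\Sigma)$.
\end{ex}

\end{document}
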